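\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{case}{Case}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\cC{\mathcal C}

\begin{document}

\title{Euler's addition theorem and St\"ackel systems\\ with rational integrals of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the two-dimensional analytic St\"ackel systems that have an additional integral rational in the momenta, of any degree, and no additional polynomial integral. All of them come from the addition theorem for elliptic integrals. If the potential is not constant, they are Euler systems with two rational multipliers of different absolute values. For geodesic flows we find a larger family, with up to eight multipliers attached to the roots of a pencil of quartics.
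\end{abstract}

\section{Introduction}
For a quartic $P$ and integers $\kappa_{1,2}$, Euler \cite{eul} found an algebraic integral of the equation
\begin{equation}\label{euler}
\frac{\kappa_1\,d\lambda_1}{\sqrt{P(\lambda_1)}}+\frac{\kappa_2\,d\lambda_2}{\sqrt{P(\lambda_2)}}=0 .
\end{equation}
Tsiganov \cite{ts09} turned this into a construction of superintegrable St\"ackel systems. Taking $\kappa_{1,2}=\pm1$ and monomial substitutions, he obtained five potentials on the complex plane, and he expected other multipliers to give polynomial integrals of higher degree. Later he constructed systems with unequal multipliers, among them deformations of the Kepler problem, of the oscillator and of the round sphere \cite{ts19a,ts19b,ts19c,ts20}. The integrals he found for them are rational or algebraic in the momenta. These papers are the closest to ours. They take (\ref{euler}) as their starting point, so they give sufficient conditions for superintegrability.

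The classifications known to us concern polynomial integrals, and they fix either the degree or the coordinate system, see \cite{koe,ms,ppw,ewy} and the review \cite{mpw}. For rational integrals of geodesic flows there are local existence theorems, examples and finiteness results \cite{koz,as,kru}. Here we answer the following question:
\begin{quote}
\textbf{Which St\"ackel systems have an additional rational integral of motion, but no additional polynomial one?}
\end{quote}
We work with two degrees of freedom. We do not restrict the degree of the integral, the metric or the potential, and we do not assume that the separated relations define algebraic curves.

\subsection{Two families of superintegrable systems}
Every two-dimensional St\"ackel system with nondegenerate kinetic energy has separated relations
\begin{equation}\label{sep}
p_j^2=\ell_j\equiv K+Hf_j(x_j)+U_j(x_j),\qquad j=1,2,\qquad f_1\not\equiv f_2 .
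\end{equation}
This form is reached by putting $dx_j=\sqrt{S_{2j}}\,dq_j$, where $S$ is the St\"ackel matrix. The function $K$ is a quadratic integral of the Hamiltonian
\[
H=\frac{p_1^2-p_2^2-U_1+U_2}{f_1-f_2}.
\]
We take $f_j,U_j$ holomorphic in discs, which we may always replace by smaller ones. Real analytic systems of either signature are included by complexification.

An integral is \emph{rational} (\emph{polynomial}) if it is rational (polynomial) in $p_1,p_2$, with coefficients meromorphic on some open set. It is \emph{additional} if it is functionally independent of $H,K$. A system is \emph{strictly rational} if it has an additional rational integral and no additional polynomial integral.

Let $A,B,C\in\CC[\lambda]$ have degree at most four. Suppose that $A,B$ are linearly independent and that the discriminant of the binary quartic
\[
P(\lambda)=KA(\lambda)+HB(\lambda)+C(\lambda)
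\]
is not identically zero. An \emph{Euler system} is given by
\begin{equation}\label{type1}
f_j=\frac{B(\lambda_j)}{A(\lambda_j)},\qquad U_j=\frac{C(\lambda_j)}{A(\lambda_j)},\qquad
dx_j=\frac{\kappa_j\,d\lambda_j}{\sqrt{A(\lambda_j)}},\qquad \kappa_j\in\QQ\setminus\{0\}.
\end{equation}
Its trajectories satisfy (\ref{euler}). The elliptic systems of \cite{ts09} have this form with a monomial $A$. We single out two families.

\medskip\noindent
\textbf{Type I.} Euler systems with linearly independent $A,B,C$.

\medskip\noindent
\textbf{Type II.} Let $C=0$, and let $\lambda_1(f),\ldots,\lambda_r(f)$, $r\le4$, be the nonconstant roots of $B(\lambda)=fA(\lambda)$. Take $f_1,f_2$ as coordinates and put
\begin{equation}\label{type2}
U_j=0,\qquad dx_j=\sum_{i=1}^r\frac{\kappa_{ji}\,d\lambda_i(f_j)}{\sqrt{A(\lambda_i(f_j))}},\qquad \kappa_{ji}\in\QQ,
\end{equation}
where neither sum vanishes identically. This is the geodesic flow of the metric $(f_1-f_2)(dx_1^2-dx_2^2)$.

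\begin{thm}
\begin{enumerate}
\item Every strictly rational system (\ref{sep}) is of type I or II, after constants are added to $H$ and $K$.
\item Every system of type I or II has an additional rational integral.
\item A system of type I or II has an additional polynomial integral if and only if it is an Euler system with $\kappa_1=\kappa_2$, possibly for other $A,B,C$. It then has an additional quadratic integral. For type I this happens exactly when $\kappa_1^2=\kappa_2^2$.
\end{enumerate}
\end{thm}

Part 2 for Euler systems is the construction of Euler and Tsiganov \cite{eul,ts19b}. Our main contributions are part 1 and the metrics (\ref{type2}), in which one coordinate moves several points of the elliptic curve at once. Section \ref{sec-ex} gives such metrics that are not Euler systems in any coordinates. We do not classify the systems that have an additional polynomial integral.

\begin{rem}
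Integrals algebraic in the momenta give no further systems. The coefficients of the minimal polynomial of such an integral are rational integrals, and if the integral is additional, so is one of them.
\end{rem}

\section{Rational integrals of the St\"ackel systems}
Let $M$ be the field of meromorphic functions of $(x_1,x_2)$, and $M_j$ the subfield of functions of $x_j$. The field $L=M(p_1,p_2)$ is a biquadratic extension of $M(H,K)$, with involutions $\sigma_j:p_j\mapsto-p_j$. Let $\partial_j$ be the derivative in $x_j$ \emph{at fixed $H,K$}, and put $D_j=p_j\partial_j$. Then
\[
D_jp_j=\tfrac12(Hf_j'+U_j'),\qquad D_1p_2=D_2p_1=0,\qquad [D_1,D_2]=0 .
\]
So $D_j$ preserves $M[p]=M[p_1,p_2]$ and raises the degree in the momenta by at most one. The degree of a fraction means the degree of its numerator minus that of its denominator.

The Hamiltonian vector field is $2(D_1-D_2)/(f_1-f_2)$. Hence the rational integrals form the field $I=\ker(D_1-D_2)$, on which $D_1$ and $D_2$ induce the same derivation $D$. An integral is additional if and only if it lies outside $k=\ker D_1\cap\ker D_2$.

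The field $k$ is generated over $\CC(H,K)$ by those $p_j$ for which $f_j$ and $U_j$ are both constant. Indeed, $k$ is stable under $\sigma_1,\sigma_2$, so it is spanned by elements $p_1^{\epsilon_1}p_2^{\epsilon_2}R$ with $\epsilon_j\in\{0,1\}$ and $R\in M(H,K)$. The square of such an element lies in $k\cap M(H,K)=\CC(H,K)$. If $\epsilon_j=1$, then $\ell_j$ occurs in this square with an odd exponent, so $\ell_j$ has constant coefficients.

Our first statement combines the usual bound for the number of Killing tensors \cite{tho} with Siegel's counting argument \cite{sie}.

\begin{prop}\label{p-trdeg}
Any four rational integrals are algebraically dependent over $\CC$.
\end{prop}
\begin{proof}
Write them as fractions with a common denominator $b$, all numerators and $b$ having degree at most $c$. Choose $x^0$ such that all coefficients are holomorphic at $x^0$, $f_1\ne f_2$ there, and $b(x^0,p)\not\equiv0$. Put $y=x-x^0$.

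A polynomial of degree at most $N$ in the four integrals is an integral $a/b^N$ with $\deg_pa\le cN$. If $a\neq0$, let $a_m$ be its lowest homogeneous part in $y$, of degree $m$. The terms of degree $m-1$ in $\{H,a/b^N\}=0$ give
\[
p_1\frac{\partial a_m}{\partial y_1}=p_2\frac{\partial a_m}{\partial y_2},\qquad\mbox{so}\qquad a_m=(p_2y_1+p_1y_2)^mR(p).
\]
Both $p_1^mR$ and $p_2^mR$ are polynomials, so $R$ is a polynomial of degree at most $cN-m$. Filtering by $m$, we see that these integrals span a space of dimension at most $(cN+1)^3$. For independent integrals the dimension would be $\binom{N+4}{4}$, which is greater for large $N$.
\end{proof}

Let $b\in M[p]$ be irreducible, with valuation $v$. The Leibniz rule gives $v(D_jG)\ge v(G)-1$ for all $G\in L$, and $v(D_jG)\ge v(G)$ if $b\mid D_jb$. Conversely, if $v(D_jG)\ge v(G)$ for one nonzero $G$ with $v(G)\ne0$, then $b\mid D_jb$.

Call $b$ \emph{vertical} if it divides a nonzero element of $\CC[H,K]$. Then
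\begin{equation}\label{vert}
b\ \mbox{is vertical}\quad\Longleftrightarrow\quad b\mid D_1b\ \mbox{ and }\ b\mid D_2b .
\end{equation}
The forward implication follows from the preceding paragraph. For the other, note that $M[p]$ is finite over $M[H,K]$, so $(b)\cap M[H,K]$ is generated by one irreducible $\beta$. Normalize a coefficient of $\beta$ to be $1$. If $(b)\ne(p_j)$, then $p_j\partial_j\beta\in(b)$ gives $\beta\mid\partial_j\beta$. If $(b)=(p_j)$, we take $\beta=\ell_j$, and $\partial_j\beta=2D_jp_j\in(b)$ gives the same. By the normalization $\partial_1\beta=\partial_2\beta=0$, so $b$ is vertical.

\subsection{Necessity of the addition theorem}
We write
\[
W(z)=4z^3-g_2z-g_3,\qquad \Delta=g_2^3-27g_3^2,\qquad E:\ w^2=W(z).
\]
The next argument is modelled on the classical theory of first order equations without movable branch points.

\begin{prop}\label{p-genus}
A strictly rational system has an additional integral $z\in I$ with $(Dz)^2=W(z)$, where $g_2,g_3\in k$ and $\Delta\ne0$.
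\end{prop}
\begin{proof}
Take $F\in I\setminus k$. By Proposition \ref{p-trdeg}, $DF$ is algebraic over $k(F)$, so the field $k(F,DF)$ is stable under $D$. Since $k$ is algebraically closed in it, it is the function field of a smooth projective geometrically connected curve $X$ over $k$, and $D$ is a rational vector field on $X$.

Suppose that $D$ has order $\nu\ne0$ at a closed point $T$. By the Riemann--Roch theorem there is a nonconstant $G\in k(X)$ whose only pole is $T$. Let $b$ be an irreducible factor of the denominator of $G$ in $M[p]$, and assume that $b$ is not vertical. Then $v$ is trivial on $k$ and equals $m\cdot\mathrm{ord}_T$ on $k(X)$ for some $m\ge1$. Therefore
\[
v(D_jG)=v(G)+m(\nu-1),\qquad j=1,2 .
\]
The inequality $v(D_jG)\ge v(G)-1$ excludes $\nu<0$. If $\nu>0$, then $b$ divides $D_1b$ and $D_2b$, contrary to (\ref{vert}). So all factors of the denominator are vertical. Multiplying $G$ by a polynomial in $H,K$, we get an additional polynomial integral, which is impossible.

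Thus $D$ has neither zeros nor poles, and $X$ has genus one. It has a nonconstant map over $k$ to its Jacobian $E$. After a scaling $(z,w)\mapsto(c^2z,c^3w)$ with $c\in k$, the pullback of $dz/w$ is the form dual to $D$. This means that $w=Dz$.
\end{proof}

If $E$ is defined over the constants of a derivation $\delta$, we put $\delta\log Q=\delta z/w$ for a point $Q=(z,w)$, and $\delta\log Q=0$ if $2Q=0$. Euler's addition theorem says that $\delta\log$ is additive.

\begin{prop}\label{p-sep}
For a strictly rational system neither pair $(f_j,U_j)$ is constant. There are $g_2,g_3\in\CC[H,K]$ of degrees at most $2$ and $3$, with $\Delta\ne0$, and $z_j\in M_j(H,K)$ such that
\begin{equation}\label{weier}
\ell_j\,(\partial_jz_j)^2=W(z_j),\qquad \partial_jz_j\ne0,\qquad j=1,2 .
\end{equation}
The denominator of $z_j$ has no nonconstant factor in $\CC[H,K]$.
\end{prop}
\begin{proof}
Differentiating $(Dz)^2=W(z)$ we obtain
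\begin{equation}\label{third}
z=\frac{D^3z}{12\,Dz},\qquad g_2=12z^2-2D^2z,\qquad g_3=4z^3-g_2z-(Dz)^2 .
\end{equation}
So $z,g_2,g_3$ have degrees at most $2,4,6$ in the momenta, and by (\ref{vert}) their denominators have no vertical factors. Denominators of elements of $k$ have only vertical factors. Hence $g_2,g_3\in M[p]$.

Suppose that $f_1,U_1$ are constant. Then $p_1\in k$, and $\partial_1=D_1/p_1$ preserves $M[p]$ without raising degrees. The same argument, applied to $\partial_1$ and $z/p_1^2$, shows that $g_2/p_1^4$ and $g_3/p_1^6$ lie in $M\cap k=\CC$. So $z/p_1^2$ is the abscissa of an $M(p_1,p_2)$-point of an elliptic curve over $\CC$. Rational maps from a plane to an elliptic curve are constant, so $z/p_1^2\in M\cap I=\CC$. This contradicts $z\notin k$. The same holds for $j=2$.

Thus $k=\CC(H,K)$. Being integral over $M[H,K]$, the functions $g_2,g_3$ lie in $\CC[H,K]$. Their degrees are at most $2$ and $3$, because the quadratic parts of $H$ and $K$ are algebraically independent.

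The point $Q=(z,Dz)$ satisfies $\partial_j\log Q=1/p_j$. Put $Q_1=(1-\sigma_1)(1+\sigma_2)Q$. Then
\[
\partial_1\log Q_1=4/p_1,\qquad\partial_2\log Q_1=0,\qquad \sigma_1Q_1=-Q_1,\qquad\sigma_2Q_1=Q_1 ,
\]
so $z(Q_1)\in M_1(H,K)$. Define $Q_2$ symmetrically. The functions $z_j=16\,z(Q_j)$ satisfy (\ref{weier}) with $16^2g_2$ and $16^3g_3$ in place of $g_2$ and $g_3$. The last assertion follows from the first formula in (\ref{third}), applied to $z_j$ and $D_j$.
\end{proof}

\section{Elliptic angle variables}
In this section we solve one of the equations (\ref{weier}) and omit the index $j$. We use the following classical facts \cite{weil}. The quartic $P=a_0\lambda^4+4a_1\lambda^3+6a_2\lambda^2+4a_3\lambda+a_4$ has invariants $g_2,g_3$ given by
\begin{equation}\label{hankel}
\det\begin{pmatrix}a_0&a_1&a_2-2z\\ a_1&a_2+z&a_3\\ a_2-2z&a_3&a_4\end{pmatrix}=-W(z).
\end{equation}
If $\Delta\ne0$, the Jacobian of the curve $\mu^2=P(\lambda)$ is $E$, and $d\lambda/\mu$ corresponds to $dz/w$. Let $\iota$ be the involution $\mu\mapsto-\mu$. The map $\pi(R)=[R-\iota R]$ to $E$ is
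\begin{equation}\label{pi}
z=\frac{P'^2}{16P}-\frac{P''}{12},\qquad w=\frac\mu2\,\frac{dz}{d\lambda},\qquad\mbox{so that}\qquad\pi^*\frac{dz}{w}=\frac{2\,d\lambda}{\mu}.
\end{equation}

\subsection{Pencils of quartics}
We first fix the value of $H$.

\begin{prop}\label{p-pencil}
Any $g_2,g_3\in\CC[K]$ of degrees at most $2$ and $3$ are the invariants of a pencil of binary quartics $KA+B$.
\end{prop}
\begin{proof}
It is classical that every ternary cubic form is the determinant of a symmetric matrix of linear forms. For a reducible cubic take a block diagonal matrix. An irreducible cubic is, in suitable coordinates,
\[
Y^2Z-X^3-\alpha X^2Z-\beta XZ^2=\det\begin{pmatrix}-Z&X&0\\ X&\alpha X+\beta Z&Y\\ 0&Y&X\end{pmatrix}.
\]
So $-W=\det(zN_0+N)$, where $N_0,N$ are symmetric, $N$ is affine in $K$, and $\det N_0=-4$. A unimodular congruence turns $N_0$ into the coefficient of $z$ in (\ref{hankel}). The absence of $z^2$ in $W$ then means $N_{13}=N_{22}$, so the matrix has the form (\ref{hankel}).
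\end{proof}

The next proposition is the source of the sums (\ref{type2}). Its proof finds generators of the Mordell--Weil group of a rational elliptic surface with a fibre of type $I_0^*$. The general theory of these groups is in \cite{os}, but we give a direct argument.

\begin{prop}\label{p-mw}
Let $P=KA+B$ be any pencil with invariants $g_2,g_3$ and $\Delta\not\equiv0$. Let $u(x)$ be nonconstant, and let $z$ be rational in $K$ and meromorphic in $x$, with
\[
(K+u)\,z_x^2=W(z),\qquad z_x\ne0 .
\]
Then there are integers $n_i$ such that
\begin{equation}\label{sum}
dx=\sum_i\frac{n_i\,d\lambda_i}{\sqrt{A(\lambda_i)}},
\end{equation}
where $\lambda_i(x)$ are the nonconstant roots of $B=uA$. In particular, $A$ and $B$ are linearly independent.
\end{prop}
\begin{proof}
Let $\Omega$ be the algebraic closure of the field of meromorphic functions of $x$. Put $p^2=K+u$, $\tau=p^{-2}$ and $N=B-uA$. Since $\Delta(-u)\ne0$, the quartic $N$ has four distinct roots $\lambda_i$. After a unimodular change of $\lambda$ over $\CC$, they are all finite. Consider the curve
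\[
Y:\quad s^2=A(\lambda)+\tau N(\lambda)
\]
over $\Omega(\tau)=\Omega(K)$. It has the rational points $R_i^\pm=(\lambda_i,\pm\sqrt{A(\lambda_i)})$.

Over $\Omega(p)$ the substitution $\mu=ps$ identifies $Y$ with $\mu^2=P$. The $\Omega(K)$-points of the Jacobian of $Y$ become the points of $E(\Omega(p))$ that change sign under $p\mapsto-p$. The point $Q=(z,pz_x)$ is one of these. As $Y$ has a rational point, $Q$ is represented by a divisor on $Y$ defined over $\Omega(K)$.

The ring
\[
\Omega[\lambda,N^{-1},s,\tau]/(s^2-A-\tau N)=\Omega[\lambda,N^{-1},s]
\]
is factorial, and it remains so after the nonzero polynomials in $\tau$ are inverted. The result is the coordinate ring of $Y$ with the points over $N=0$ and $\lambda=\infty$ removed. So these points generate the divisor class group of $Y$. The fibre over $\lambda=\infty$ is a single closed point, because the leading coefficient of $A+\tau N$ has degree one in $\tau$ and is not a square. This fibre is equivalent to $R_1^++R_1^-$.

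Hence $Q$ is an integer combination of the $R_i^\pm$. Since $\iota$ acts on the Jacobian as $-1$,
\[
2Q=(1-\iota)Q=\sum_i n_i\,\pi\bigl(\lambda_i,\,p\sqrt{A(\lambda_i)}\bigr).
\]
A constant root $\lambda_i$ is a common root of $A$ and $B$, so its term is zero. Applying $\partial_x\log$ at fixed $K$ and using (\ref{pi}), we get (\ref{sum}). If $A,B$ were dependent, the sum would be empty.
\end{proof}

For all but finitely many $H\in\CC$, these two propositions apply to (\ref{weier}) with $u=Hf+U$. The pencil may depend on $H$.

\subsection{Singular fibres}
Let $\Gamma$ be the plane curve $x\mapsto(f(x),U(x))$. Suppose that it is not a line. Then the lines $\ell=0$ in the plane of $h=(H,K)$ have an envelope $\Gamma^*$, given by $\ell=\ell_x=0$:
\[
h(x):\quad H=-\frac{dU}{df},\qquad K=-Hf-U .
\]
Along it $f=-dK/dH$. So $\Gamma^*$ is not a line, and it determines $\Gamma$.

\begin{prop}\label{p-env}
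In the situation of Proposition \ref{p-sep}, let $\Gamma$ not be a line. Then $\Gamma$ and $\Gamma^*$ are algebraic. Along $\Gamma^*$ we have $\Delta=0$ and $g_2\not\equiv0$, and for some integer $n\ne0$
\begin{equation}\label{dx2}
dx^2=\frac{n^2}{24\,e}\,\frac{d^2U}{df^2}\,df^2,\qquad e=-\frac{3g_3}{2g_2}\Big|_{h(x)} .
\end{equation}
In particular, $dx^2$ is a rational quadratic differential on $\Gamma$.
\end{prop}
\begin{proof}
By the last assertion of Proposition \ref{p-sep}, $z(x;h)$ is a well defined meromorphic function of $x$ for all but finitely many $h\in\CC^2$. With $D=p\,\partial_x$ it satisfies
\[
(Dz)^2=W(z),\qquad 2D^2z=W'(z).
\]
Take $h=h(x_0)$ with $x_0$ generic. Then $\ell$ has a double zero at $x_0$, and
\[
p=\rho\,(x-x_0)+\cdots,\qquad \rho^2=\frac{f'^2}{2}\,\frac{d^2U}{df^2}\Big|_{x_0}\ne0 .
\]
Since $D$ preserves the order of a pole at $x_0$, the first equation shows that $z$ is finite there. So $Dz$ and $D^2z$ vanish at $x_0$, and $e=z(x_0;h)$ is a multiple root of $W$. Thus $\Gamma^*$ lies on an irreducible component $\beta(H,K)=0$ of $\Delta=0$, and both curves are algebraic.

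The function $z$ may become independent of $x$ on $\beta=0$. To allow for this, let $m\ge0$ be the order of $z_x$ along $\beta=0$, fix a generic $x_*$, and put
\[
y=\beta^{-m}\bigl(z-z|_{x=x_*}\bigr)=\int_{x_*}^x\beta^{-m}z_x\,dx .
\]
At $h=h(x_0)$ with $x_0$ generic, $y$ is a nonconstant meromorphic function of $x$. Hence $Dy$ has a nonzero order $n$ at $x_0$. By (\ref{third}) we have $D^2(Dy)=12z\,Dy$, and the leading terms give $n^2\rho^2=12e$.

It follows that $e\ne0$, so that $g_2=12e^2\ne0$ and $e=-3g_3/(2g_2)$. One value of $n$ occurs for uncountably many $x_0$, and (\ref{dx2}) follows by analyticity.
\end{proof}

\subsection{Periods}
The field $\CC(f,U,f'^2,U'^2)$ has transcendence degree one. This follows from (\ref{sum}) if $\Gamma$ is a line, and from (\ref{dx2}) otherwise. For types I and II it is clear from the definitions. Let $\Sigma$ be the compact Riemann surface of this field. It carries the meromorphic quadratic differential $dx^2$.

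Let $\cC_h\to\Sigma$ be the double cover on which
\[
\omega=\frac{dx}{p}=\sqrt{dx^2/\ell}
\]
is single-valued. A \emph{generic} $h$ is one outside some algebraic curve. For such $h$ the zeros of $\ell$ are simple and avoid the zeros and poles of $dx^2$. So they are branch points, and $\cC_h$ is connected. Let $\Lambda_h$ be the period lattice of $dz/w$ on $E$.

\begin{prop}\label{p-per}
Consider a strictly rational system, or a system of type I or II with $E$ the Jacobian of $\mu^2=P$. For generic $h$ the form $\omega$ is holomorphic on $\cC_h$, and its periods span $\QQ\Lambda_h$ over $\QQ$.
\end{prop}
\begin{proof}
Divide (\ref{sum}), (\ref{type1}) or (\ref{type2}) by $p$, and use $P(\lambda_i)=p^2A(\lambda_i)$. On a finite cover of $\cC_h$, this expresses $\omega$ as a rational combination of pullbacks of $d\lambda/\mu$. So $\omega$ is holomorphic and its periods lie in $\QQ\Lambda_h$. They have rank two, because the periods of a nonzero holomorphic form span $\CC$ over $\mathbb R$.
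\end{proof}

Suppose that $\cC_h$ has genus one for generic $h$. Its involution has fixed points, so $\Sigma$ is rational, with some coordinate $\lambda$. Then $\omega^2=d\lambda^2/P_h(\lambda)$ for a binary quartic $P_h$ with simple roots, and $P_h=\ell\,(d\lambda/dx)^2$. Consequently
\begin{equation}\label{net}
A=(d\lambda/dx)^2,\qquad B=fA,\qquad C=UA
\end{equation}
are polynomials of degree at most four, and (\ref{type1}) holds for this coordinate with $\kappa=1$.

The proof below is an elementary version of the irreducibility of Radon transforms and middle convolutions, cf.\ \cite{katz}.

\begin{prop}\label{p-net}
In the situation of Proposition \ref{p-env}, $\cC_h$ has genus one for generic $h$.
\end{prop}
\begin{proof}
By (\ref{dx2}), $\Sigma$ is the normalization of $\Gamma$. Let $\gamma$ be its genus and $r\ge\deg\Gamma$ the number of branch points of $\cC_h$. The anti-invariant part $V$ of $H_1(\cC_h,\QQ)$ has dimension $2\gamma-2+r$. We identify these spaces for $h$ in a small ball of generic points.

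Suppose that $\dim V>2$. By Proposition \ref{p-per}, for each $h$ some nonzero class in $V$ has zero period. Since $V$ is countable, one nonzero class $c$ satisfies $\int_c\omega=0$ identically in $h$. Differentiating in $H$ and $K$, and then fixing $h$, we obtain
\begin{equation}\label{moments}
\int_c R\,\omega=0\qquad\mbox{for all}\quad R\in\mathcal R=\CC[1/\ell,\,f/\ell].
\end{equation}
Here $c$ is represented by a cycle on the affine curve $\cC^\circ=\cC_h\setminus\{\ell=0\}$.

The ring $\mathcal R$ is the coordinate ring of the projective closure of $\Gamma$ minus the line $\ell=0$. Its normalization is the ring of regular functions on $\Sigma\setminus\{\ell=0\}$, and $\mathcal R$ contains a nonzero ideal of that ring, the conductor. So there is a finite invariant set $T\subset\cC^\circ$, containing the zeros of $\omega$ in $\cC^\circ$, such that $\mathcal R\omega$ contains every regular anti-invariant form on $\cC^\circ$ vanishing to a sufficiently high order on $T$.

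Every anti-invariant class in $H^1(\cC^\circ,\CC)$ is represented by a regular anti-invariant form $\eta$. Since $\cC^\circ$ is affine, there is a regular function $\psi$ such that $\eta-d\psi$ vanishes to any prescribed order on $T$. We may replace $\psi$ by its anti-invariant part. Then (\ref{moments}) gives $\int_c\eta=0$. Thus $c$ pairs to zero with all anti-invariant classes of $\cC_h$, so $c=0$, a contradiction.

Hence $2\gamma-2+r\le2$. If $\gamma\ge1$, then $r\ge\deg\Gamma\ge3$, which is impossible. So $\gamma=0$ and $r\le4$. Finally $r=4$, because $\cC_h$ carries a nonzero holomorphic form.
\end{proof}

\section{Classification of the strictly rational systems}
We restore the index $j$ and prove part 1 of the Theorem. The two coordinates share the polynomials $g_2,g_3$ of Proposition \ref{p-sep}.

\begin{case}
Neither $\Gamma_1$ nor $\Gamma_2$ is a line. Proposition \ref{p-net} and (\ref{net}) give a quartic $P=KA+HB+C$ for the first coordinate, with linearly independent $A,B,C$.

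Every component of its discriminant curve is either $\Gamma_1^*$ or a line. Indeed, for all but finitely many $\lambda$ the condition that $\lambda$ be a multiple root determines a point $h$ of $\Gamma_1^*$. For each remaining $\lambda$ it confines $h$ to a line.

By Proposition \ref{p-per}, the curves $\mu^2=P$ and $E$ are isogenous for generic $h$. So their $j$-invariants satisfy one of the modular equations $\Phi_N=0$, and by countability one $N$ serves for all $h$. Up to sign, $\Phi_N$ is monic in each variable \cite{lang}. Hence $j(E)$ can have poles only along the discriminant curve of $P$. By Proposition \ref{p-env} it has a pole along $\Gamma_2^*$, which is not a line.

Therefore $\Gamma_2^*=\Gamma_1^*$ and $\Gamma_2=\Gamma_1$. Formula (\ref{dx2}) now gives $dx_2^2=(n_2/n_1)^2dx_1^2$ as differentials on this curve. The system is of type I.
\end{case}

\begin{case}
One of the curves, say $\Gamma_1$, is a line. Then the lines $\ell_1=0$ pass through a common point $o_1$ of the projective $(H,K)$-plane. We claim that $g_2,g_3$, regarded as ternary forms of degrees $2$ and $3$, are cones with vertex $o_1$.

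If $o_1$ is finite, move it to the origin, so that $U_1=0$. Replacing $h$ by $th$ multiplies $\omega_1$ by $t^{-1/2}$. By Proposition \ref{p-per}, for generic $h$ and all but finitely many $t$, the lattice $t^{1/2}\Lambda_{th}$ is commensurable with $\Lambda_h$. So the rational functions $t^{-2}g_2(th)$ and $t^{-3}g_3(th)$ of $t$ take countably many values, and they are constant. If $o_1$ is at infinity, then $f_1$ is constant, and $\omega_1$ depends on $h$ only through $K+f_1H$. By the same argument so do $g_2,g_3$. This proves the claim.

The curve $\Delta=0$ therefore consists of lines. By Proposition \ref{p-env}, $\Gamma_2$ is also a line, and $g_2,g_3$ are cones with vertex $o_2$ as well. If $o_1\ne o_2$, then $g_2=c_2l^2$ and $g_3=c_3l^3$ for an affine function $l(H,K)$. For fixed $H$ these are the invariants of a pencil $l\,P_0(\lambda)$ of proportional quartics, contrary to Proposition \ref{p-mw}. So $o_1=o_2$, and this point is finite because $f_1\not\equiv f_2$.

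After a shift of $H$ and $K$ we have $U_1=U_2=0$. Fix a generic value $H_0$ of $H$, and write the pencil of Proposition \ref{p-pencil} as $KA+H_0B$. Proposition \ref{p-mw}, applied to this one pencil with $u=H_0f_1$ and with $u=H_0f_2$, gives (\ref{type2}). The system is of type II.
\end{case}

We turn to part 2. For type II put $\lambda_{ji}=\lambda_i(f_j)$. For type I let $i$ take one value, with $\lambda_{j1}=\lambda_j$ and $\kappa_{j1}=\kappa_j$. The points $R_{ji}=\bigl(\lambda_{ji},p_j\sqrt{A(\lambda_{ji})}\bigr)$ lie on the curve $\mu^2=P$. Let $N$ be a common denominator of the multipliers, and put
\begin{equation}\label{integral}
Q=\sum_{j,i}N\kappa_{ji}\,\pi(R_{ji})\in E(L).
\end{equation}
By (\ref{pi}), $D_1\log Q=D_2\log Q=2N$. Hence $z(Q)$ is an additional rational integral.

\subsection{The polynomial integrals of motion}
The following proposition is the main step in part 3. The poles of a polynomial integral lie on a fixed curve in the configuration space, and we show that a component of this curve is a trajectory for all $H,K$.

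\begin{prop}\label{p-poly}
If a system of type I or II has an additional polynomial integral, then the triples $(f_j,U_j,f_j'^2)$, $j=1,2$, parametrize the same algebraic curve, and $\cC_{1,h}=\cC_{2,h}$ has genus one for generic $h$.
\end{prop}
\begin{proof}
Here $f_j$ is nonconstant, so the triple generates the function field of $\Sigma_j$. Let $G$ be the integral, and let $M_0$ be the algebraic closure of $\CC(f_1,f_2)$ in $M$. The functions $H$, $K$ and $z(Q)$ from (\ref{integral}) lie in $M_0(p_1,p_2)$, which is algebraically closed in $L$. By Proposition \ref{p-trdeg}, $G$ lies there too. So the coefficients of $G$ are algebraic functions on $\Sigma_1\times\Sigma_2$. Choose a curve $Z\subset\Sigma_1\times\Sigma_2$ outside which $f_j$, $U_j$ and all branches of these coefficients are finite. It does not depend on $h$.

Fix a generic $h$. By Proposition \ref{p-per} the periods of $\omega_1$ and $\omega_2$ together generate a lattice $\Lambda'$. This gives a holomorphic map
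\[
\varphi=\int\omega_1+\int\omega_2:\quad \mathcal S=\cC_{1,h}\times\cC_{2,h}\longrightarrow E'=\CC/\Lambda' .
\]
The form $\omega_1+\omega_2$ has only isolated zeros. So all fibres of $\varphi$ are reduced, and the finite map in its Stein factorization is unramified. This finite map is an isomorphism, because $\varphi$ is onto on fundamental groups. Thus $\CC(E')$ is algebraically closed in $\CC(\mathcal S)$.

On the level $h$, the integral $G$ is a branch of a nonconstant algebraic function on $\mathcal S$, constant along the fibres of $\varphi$. It is therefore algebraic over $\CC(E')$, and its minimal polynomial over $\CC(\mathcal S)$ has coefficients in $\CC(E')$. One of them is nonconstant, and all are finite outside the preimage of $Z$. Hence a whole fibre $\mathcal F$ of $\varphi$ lies over $Z$.

Each component of $\mathcal F$ dominates both factors of $\mathcal S$, since $\omega_j\ne0$. Its image is a component $Z'$ of $Z$ on which $\omega_1^2=\omega_2^2$, that is,
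\[
\ell_2\,dx_1^2=\ell_1\,dx_2^2 .
\]
For a given $Z'$ this is an affine condition on $h$. Since $Z$ has finitely many components and $h$ is generic, it holds for all $h$. Comparing coefficients, we find $dx_1^2=dx_2^2$, $f_1=f_2$ and $U_1=U_2$ on $Z'$. So the two triples parametrize one curve, $\Sigma_1=\Sigma_2$, and $Z'$ is the diagonal.

Two curves of $\mathcal S=\cC_h\times\cC_h$ lie over the diagonal: the graphs of the identity and of the involution. The form $\omega_1+\omega_2$ vanishes only along the second. So the reduced fibre $\mathcal F$ equals this graph and meets $\cC_h\times\{\mathrm{point}\}$ once. Thus $\cC_h\to E'$ has degree one.
\end{proof}

By (\ref{net}), such a system is an Euler system with $\kappa_1=\kappa_2=1$. Conversely, for $\kappa_1=\kappa_2$ Euler's integral \cite{eul,ts09}
\[
\left(\frac{\mu_1-\mu_2}{\lambda_1-\lambda_2}\right)^2-a_0(\lambda_1+\lambda_2)^2-4a_1(\lambda_1+\lambda_2),\qquad \mu_j=p_j\sqrt{A(\lambda_j)},
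\]
is additional and quadratic in the momenta. The sign of $\kappa_j$ can be absorbed in the square root.

For type I, the second curve in Proposition \ref{p-poly} is obtained from the first by multiplying $f'^2$ by $c=\kappa_1^2/\kappa_2^2$. If the curves coincide, this multiplication permutes the finitely many nonzero values of $f'^2$ over a generic $f$. Then $c$ is a positive root of unity, so $c=1$. This completes the proof of the Theorem.

\begin{cor}
If a system (\ref{sep}) on a surface of constant curvature has an additional integral that is rational or algebraic in the momenta, then it has an additional polynomial integral.
\end{cor}
\begin{proof}
Otherwise the system is strictly rational. It is not of type II, because a geodesic flow of constant curvature has three independent linear integrals. So it is of type I with $\kappa_1^2\ne\kappa_2^2$. The curvature of $(f_1-f_2)(dx_1^2-dx_2^2)$ is
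\[
\frac{f_1'^2-f_2'^2}{2(f_1-f_2)^3}-\frac{f_1''+f_2''}{2(f_1-f_2)^2},\qquad
f_j'^2=\frac{A}{\kappa_j^2}\left(\frac{d}{d\lambda}\frac BA\right)^2\bigg|_{\lambda=\lambda_j}.
\]
This rational function of $\lambda_1,\lambda_2$ has a pole of order three along $\lambda_1=\lambda_2$, so it is not constant.
\end{proof}

\subsection{Examples}\label{sec-ex}
For a strictly rational system every quadratic integral lies in $k=\CC(H,K)$. As in the proof of Proposition \ref{p-sep}, it is then an affine function of $H,K$. So the coordinates $x_j$ are unique up to order and affine changes. The degree of $f_j$ on $\Sigma_j$ and the genus of $\cC_{j,h}$ are therefore invariants of the system. For an Euler system this degree is at most four and this genus is one, since $\Sigma_j$ and $\cC_{j,h}$ are covered by the $\lambda$-line and by the curve $\mu^2=P$.

\begin{exam}
Let $A=1$, and let $B$ be a quartic polynomial with three distinct critical values. Let $\lambda_i(u)$ be the roots of $B(\lambda)=u$. The metrics of type II are
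\[
(u-v)\bigl(dX(u)^2-dY(v)^2\bigr),\qquad X=\sum_{i=1}^4\kappa_{1i}\lambda_i(u),\qquad Y=\sum_{i=1}^4\kappa_{2i}\lambda_i(v).
\]
The monodromy group of the roots is $S_4$, so the only linear relation between the $d\lambda_i$ is $\sum d\lambda_i=0$. If the four numbers $\kappa_{1i}$ are distinct, then $dX/du$ has $24$ branches, and $f_1=u$ has degree at least $12$ on $\Sigma_1$. By Proposition \ref{p-poly} and (\ref{net}), all these metrics are strictly rational. None of them is an Euler system.
\end{exam}

\begin{exam}
Let $A=1$ and $B=3\lambda-\lambda^3$. Take $x_1=\lambda_1-\lambda_2$, a difference of two roots, and let $x_2=y$ be a single root. The third root $s=\lambda_3(f_1)$ satisfies $x_1^2=12-3s^2$. After the substitution $x_1=\sqrt{-3}\,x$ we have $s=\sqrt{x^2+4}$ and
\[
H=\frac{\frac13p_x^2+p_y^2}{(x^2+1)\sqrt{x^2+4}-y^3+3y},\qquad K=p_y^2+H(y^3-3y).
\]
The metric is Riemannian where the denominator is positive. An additional integral is
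\[
G=\left(\frac{\eta-p_y}{\xi-y}\right)^2+H(\xi+y),\qquad
\xi=s-\frac{4p_x^2}{9x^2H},\qquad \eta=\frac{p_x(2\xi+s)}{3x}.
\]

This can be checked directly. The relation $p_x^2=3H(s^3-3s)-3K$ gives, at fixed $H,K$,
\[
\eta^2=K+H(3\xi-\xi^3),\qquad d\xi=-\frac{2\xi+s}{x}\,dx,\qquad \frac{d\xi}{\eta}=-\frac{3\,dx}{p_x}.
\]
Along a trajectory $3\,dx/p_x=dy/p_y$. So the chord through the points $(\xi,\eta)$ and $(y,p_y)$ meets the cubic $\mu^2=K+H(3\lambda-\lambda^3)$ in a fixed third point, whose abscissa is $-G/H$.

Here $f_1=s(3-s^2)$ and $f_1'^2=3(4-f_1^2)/s^2$, so $\Sigma_1$ is the $s$-line. The curve $\cC_{1,h}$ is
\[
\nu^2=(4-s^2)\bigl(K+H(3s-s^3)\bigr),\qquad \omega_1=\pm\frac{\sqrt3\,s\,ds}{\nu}.
\]
It has genus two. Hence the metric has no additional polynomial integral of any degree, and it is not an Euler system. The reduction of this hyperelliptic integral to an elliptic one is due to Hermite \cite{her}.
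\end{exam}

Proposition \ref{p-genus} uses the fact that, for fixed $H$ and $K$, the trajectories form a curve. With $n$ degrees of freedom they form a space of dimension $n-1$, and we leave open the corresponding classification for $n\ge3$.

\end{document}
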